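\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depol}{depol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tpsi}{\widetilde{\psi}}

\title{Transferring Gorenstein links across polarization}
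\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Explicit Gorenstein links are easiest to find for ideals whose generators are linear in some variable, and polarization produces such ideals. Faridi, Klein, Rajchgot, and Seceleanu proved two theorems that carry links between an ideal and its polarization. One concerns basic double G-links of monomial ideals, and the other concerns elementary G-biliaisons of homogeneous ideals. We give short proofs of both.

The first reduces to a dimension count. The second reduces to one identity, which exhibits the polarization of a Gr\"obner basis as a linear deformation. Our proof of it uses neither Hilbert series nor the correspondence between geometric vertex decomposition and liaison, and it shows that two unmixedness conditions in the statement hold automatically.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
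\tableofcontents

\section{Introduction}

Two subschemes of projective space are G-linked when they are residual to one another in an arithmetically Gorenstein scheme. A scheme, or its ideal, is \emph{glicci} if finitely many G-links lead from it to a complete intersection. Glicci ideals are Cohen--Macaulay, and much of the subject is guided by the converse.

\begin{question}[{\cite[Question 1.6]{KMM}}]
Must a homogeneous Cohen--Macaulay ideal of a polynomial ring be glicci?
\end{question}

A recent preprint \cite{Som26} announces a positive answer for monomial ideals over an infinite field, by methods that avoid constructing the links. Applications to Hilbert functions and Gr\"obner bases call for explicit links, and these often come from decompositions. Nagel and R\"omer \cite{NR08} obtained basic double G-links from vertex decompositions. Klein and Rajchgot \cite{KR21} obtained elementary G-biliaisons from the geometric vertex decompositions of \cite{KMY09}. Both constructions need generators that are linear in the chosen variable.

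Faridi, Klein, Rajchgot, and Seceleanu \cite{FKRS} relaxed this restriction by polarizing. Our purpose is to give simpler proofs of their two main transfer theorems. The first is \cite[Theorem 3.10]{FKRS}.

\begin{introthm}[Theorem \ref{thm:monomial}]
A monomial ideal $I$ is glicci via monomial basic double G-links of shift $1$ exactly when a given full or partial polarization of $I$ is glicci via such links, with deletions that depolarize to generically Gorenstein ideals. An equivalent condition is that the complex of the full polarization have a weak vertex decomposition with such deletions.
\end{introthm}

The original proof determines which polarized variables can carry a link, and it uses the classification of artinian Gorenstein monomial ideals. We need neither. A dimension count shows that the links survive \emph{any} identification of variables that preserves height (Lemma \ref{lem:specialize}). This is a form of the familiar principle that liaison passes to hypersurface sections; see \cite{MN02}.

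The second theorem is \cite[Theorem 5.16]{FKRS}. It concerns a Gr\"obner basis $\G$ with elements $g=yd+r$, where $r$ is free of $y$, and its geometric polarization $\P_y(\G)$, which involves a new variable $y'$.

\begin{introthm}[Theorem \ref{thm:main}]
Let $(\G)$ be homogeneous and unmixed, and let $y-y'$ be a nonzerodivisor modulo $(\P_y(\G))$. Then $d\mapsto g$ defines an elementary G-biliaison for $(\G)$ exactly when there is a corresponding one for $(\P_y(\G))$, and exactly when $(\P_y(\G))$ has a suitable geometric vertex decomposition at $y$.
\end{introthm}

The original proof combines a Hilbert series computation \cite[Theorem 5.7]{FKRS}, the structure theorem \cite[Theorem 2.1]{KMY09}, and both halves of the main result of Klein and Rajchgot \cite[Corollary 4.3 and Theorem 6.1]{KR21}. We use none of these. After a change of coordinates, the polarization of $g$ is $g+ud$, where $u=y-y'$. This shows directly that the $d$'s and the $g$'s satisfy the same relations modulo the $y$-free elements of $\G$. Both isomorphisms therefore exist with no assumption on heights or depth (Proposition \ref{prop:iso}), and it remains only to check when they are biliaisons.

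The map $d\mapsto g$ is due to \cite{KR21} when $d$ is free of $y$, and to \cite{FKRS} in general. In both papers it is built as multiplication by a fraction. Lemma \ref{lem:unmixed} is a standard depth argument, in the spirit of the generalized divisors of \cite{Har07}. For completeness we also prove the other two theorems in the introduction of \cite{FKRS} (Corollary \ref{cor:stable} and Theorem \ref{thm:GB}); the transfer theorems do not depend on them.

The ground field $\kappa$ is arbitrary, and $R=\kappa[x_1,\dots,x_n]$.

\section{Chains of monomial ideals: background}

\subsection{Basic double G-links and vertex decomposition}

We call an ideal Cohen--Macaulay if its quotient ring is. We call it $G_0$ if its quotient is Gorenstein at each minimal prime.

Let $A\subset B$ be homogeneous, unmixed, proper ideals, with $A$ Cohen--Macaulay and $G_0$ of height $\hgt B-1$. If $f$ is a form with $A:f=A$, then $fB+A$ is a \textbf{basic double G-link} of $B$ of shift $\deg f$. It is G-linked to $B$ in two steps \cite[Proposition 5.10]{KMM}.

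\begin{defn}
A \textbf{chain} for a monomial ideal $J$ is a sequence of equalities of monomial ideals
\[
J_{t-1}=z_tJ_t+A_t\qquad(1\le t\le m),\qquad J_0=J,
\]
such that, for some $c$:
\begin{itemize}
\item $J_m$ is generated by $c$ variables;
\item each $A_t$ is Cohen--Macaulay of height $c-1$ and is contained in $J_t$;
\item each $z_t$ is a variable with $A_t:z_t=A_t$.
\end{itemize}
The $A_t$ are the \textbf{deletions} of the chain. If all of them are $G_0$, we speak of a \textbf{G-chain}.
\end{defn}

In a chain, $J_t=J_{t-1}:z_t$, and $A_t$ is generated by the minimal generators of $J_{t-1}$ not divisible by $z_t$. Hence variables that do not occur in $J$ may be adjoined or discarded at will. Descending induction on the exact sequences
\[
0\to (R/J_t)(-1)\xrightarrow{z_t}R/J_{t-1}\to R/(A_t+(z_t))\to0
\]
shows that every $J_t$ is Cohen--Macaulay of height $c$. So $J$ has a G-chain precisely when it is \emph{glicci via a sequence of monomial basic double G-links of shift $1$}, the sequence running downward from $J$ as in \cite{NR08,FKRS}.

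A pure simplicial complex is \textbf{vertex decomposable} if it is a simplex (possibly $\{\emptyset\}$), or has a vertex whose link and deletion are vertex decomposable. It is \textbf{weakly vertex decomposable} if it is a simplex, or has a vertex whose link is weakly vertex decomposable and whose deletion is Cohen--Macaulay.\footnote{This is the notion of \cite{NR08}, on which the proof of \cite[Theorem 3.10]{FKRS} relies. The word ``weakly'' is missing from the condition on the link in \cite[Definition 2.4]{FKRS}.}

Let $I_\Delta$ be the Stanley--Reisner ideal of a pure complex $\Delta$, and let $z$ be a vertex. Then $I_\Delta=zI_{\mathrm{lk}(z)}+I_{\mathrm{del}(z)}$. A step at a cone point only discards an unused variable, and we ignore such steps. At any other vertex the deletion has the dimension of $\Delta$, so its ideal has height $\hgt I_\Delta-1$. Thus \emph{weak vertex decompositions of $\Delta$ are the same thing as chains for $I_\Delta$}, with the same deletions; cf.\ \cite[Remark 2.4]{NR08}.

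\subsection{Polarization and specialization}

Let $I\subsetneq R$ be a monomial ideal, and let $e\geq1$ bound the exponents in its minimal generators. Set $S=\kappa[x_{i,j}:i\le n,\ j\le e]$ and
\[
\P\Big(\prod_i x_i^{a_i}\Big)=\prod_i x_{i,1}\cdots x_{i,a_i}.
\]
The \textbf{polarization} $\P(I)\subset S$ is generated by the polarizations of the generators of $I$. We use one classical fact \cite[Corollary 1.6.3]{HH11}: $\hgt\P(I)=\hgt I$, and $\P(I)$ is Cohen--Macaulay if and only if $I$ is.

A \textbf{specialization} is a surjection of polynomial $\kappa$-algebras that takes variables to variables. For $\bb\in\mathbb Z_{>0}^n$, the specializations $x_{i,j}\mapsto x_{i,\min(j,b_i)}$ and $x_{i,j}\mapsto x_i$ give
\[
S\to S_\bb\to R,\qquad \P(I)\mapsto\P_\bb(I)\mapsto I .
\]
Here $\P_\bb(I)$ is the \textbf{partial polarization}, and the image in $R$ of an ideal of $S$ or $S_\bb$ is its \textbf{depolarization}. A specialization cannot raise the height of a monomial ideal, so $\P(I)$, $\P_\bb(I)$, and $I$ have the same height.

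\section{Polarization and chains}

We move chains first downward and then upward.

\begin{lemma}\label{lem:specialize}
Let $\pi\colon S_1\to S_2$ be a specialization, and let $J\subset S_1$ be a monomial ideal with $\hgt\pi(J)=\hgt J$. Then $\pi$ takes any chain for $J$ to a chain for $\pi(J)$. If the image of a deletion is $G_0$, then so is that deletion.
\end{lemma}

\begin{proof}
Let $c=\hgt J$. The kernel of $\pi$ is generated by linear forms $\ell_1,\dots,\ell_s$, where $s=\dim S_1-\dim S_2$. Since $J\subseteq J_{t-1}\subseteq A_t+(z_t)$,
\[
\dim S_1/\big(A_t+(\ell_1,\dots,\ell_s,z_t)\big)\le\dim S_2/\pi(J)=\dim S_1/A_t-(s+1).
\]
So $\ell_1,\dots,\ell_s,z_t$ is a regular sequence on the graded Cohen--Macaulay ring $S_1/A_t$. Thus $\pi(A_t)$ is Cohen--Macaulay of height $c-1$, and $\pi(z_t)$ is a nonzerodivisor modulo it. The ideal $\pi(J_m)$ contains $\pi(J)$, so it is still generated by $c$ distinct variables. Hence the image is a chain.

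Suppose $\pi(A_t)$ is $G_0$, and let $Q$ be a minimal prime of $A_t$. Then $\pi(Q)$ is generated by at most $c-1$ variables, so it is a minimal prime of $\pi(A_t)$. The localization of $S_1/A_t$ at $\pi^{-1}\pi(Q)$ is therefore Gorenstein modulo the regular sequence $\ell_1,\dots,\ell_s$. So it is Gorenstein, as is its further localization at $Q$.
\end{proof}

Fix $i$, and write $I=x_iB+A$, where $B=I:x_i$ and $A$ is generated by the minimal generators of $I$ not divisible by $x_i$. Let $\sigma$ be the automorphism of $S$ given by the cycle $(x_{i,1}\ x_{i,2}\ \cdots\ x_{i,e})$. For each minimal generator $\mu$ of $B$ we have $\P(x_i\mu)=x_{i,1}\,\sigma\P(\mu)$. Therefore
\begin{equation}\label{eq:shift}
\P(I)=x_{i,1}\,\sigma\P(B)+\P(A),\qquad \P(A)=\sigma\P(A)\subseteq\sigma\P(B).
\end{equation}

\begin{theorem}\label{thm:monomial}
For a proper monomial ideal $I$ and any $\bb\in\mathbb Z_{>0}^n$, the following are equivalent:
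\begin{enumerate}
\item $I$ has a G-chain;
\item $\P_\bb(I)$ has a G-chain whose deletions have $G_0$ depolarizations;
\item the complex of $\P(I)$ has a weak vertex decomposition in which the ideals of the deletions have $G_0$ depolarizations.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3). It suffices to show that each chain for $I$ is the depolarization of a chain for $\P(I)$. This is clear for a chain of length $0$. Otherwise let $I=x_iB+A$ be the first step. By induction, the remaining steps lift to a chain for $\P(B)$. Apply $\sigma$, which does not change depolarizations, and put \eqref{eq:shift} in front. The result is a chain, because $\P(A)$ is Cohen--Macaulay of height $\hgt A$ and does not involve $x_{i,1}$.

(3)$\Rightarrow$(2). By Lemma \ref{lem:specialize}, the chain for $\P(I)$ maps to a chain for $\P_\bb(I)$. Its deletions have the same depolarizations as before. They are $G_0$ by the last assertion of the lemma, applied to $S_\bb\to R$.

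(2)$\Rightarrow$(1). Apply Lemma \ref{lem:specialize} to $S_\bb\to R$.
\end{proof}

\begin{remark}
Nothing changes if a chain may stop at any monomial complete intersection. Indeed, for $\mu_1\ne1$ the step
\[
(z\mu_1,\mu_2,\dots,\mu_c)=z(\mu_1,\dots,\mu_c)+(\mu_2,\dots,\mu_c)
\]
continues it. The new deletions are complete intersections, and so are their depolarizations, which have the same height by Lemma \ref{lem:specialize}.

Conditions (2) and (3) refer to every step of \emph{some} chain, and cannot refer to all chains. For example, $(x^2,xy,y^2,z^2)$ has a G-chain starting at $x$. It also has a chain starting at $z$, whose first deletion $(x,y)^2$ is not $G_0$.
\end{remark}

\subsection{Artinian and stable ideals}

A monomial ideal $I$ is \textbf{stable} if $x_i\mu/x_j\in I$ whenever $\mu\in I$ is a monomial, $x_j$ is the last variable dividing $\mu$, and $i<j$. The next result is \cite[Theorems 3.15 and 3.16]{FKRS}, and the induction is theirs. Vertex decomposability in the artinian case goes back to Murai \cite[Remark 1.8]{Mur11}.

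\begin{corollary}\label{cor:stable}
If a proper monomial ideal $I$ is artinian, or is stable and Cohen--Macaulay, then the complex of $\P(I)$ is vertex decomposable and $\P(I)$ is glicci.
\end{corollary}

\begin{proof}
Let $I$ be artinian, and induct on its colength. The complex is pure, since $\P(I)$ is Cohen--Macaulay. If $I$ is generated by variables, it is a simplex. Otherwise choose $x_i\notin I$. Then $B$ is artinian, $A$ is artinian in the remaining variables, and both have smaller colength. By \eqref{eq:shift}, the link and deletion of $x_{i,1}$ are the complexes of $\P(B)$ and $\P(A)$, up to relabeling and cone points. So the complex is vertex decomposable. Also, \eqref{eq:shift} starts a chain for $\P(I)$ whose deletions are radical, hence $G_0$.

Let $I\neq0$ be stable and Cohen--Macaulay. Let $x_c$ be the last variable occurring in a minimal generator, say $\mu$. Stability gives $I:(\mu/x_c)=(x_1,\dots,x_c)$, so this prime is associated to $I$. As $I$ is unmixed, it is extended from an artinian ideal of $\kappa[x_1,\dots,x_c]$.
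\end{proof}

\section{Geometric vertex decomposition and biliaison: background}

Single out a variable $y$, and write $R=R_0[y]$. For $f\in R$, let $\deg_yf$ and $\init_yf$ be the degree and leading term of $f$ as a polynomial in $y$, with $\deg_y0=-\infty$. A term order is \textbf{$y$-compatible} if it compares $y$-degrees first.

For an ideal $J$, set $\init_yJ=(\init_yf:f\in J)$. The \textbf{geometric link} of $J$ is $C=\init_yJ:y^\infty$, and its \textbf{geometric deletion} is $N=(J\cap R_0)R$. If $\init_yJ=C\cap(N+(y))$, this equality is a \textbf{geometric vertex decomposition} of $J$ at $y$. It is \textbf{nondegenerate} if $C\neq R$ and $\sqrt C\ne\sqrt N$.

\begin{defn}
Let $J$ and $C$ be homogeneous unmixed ideals of height $c+1$. Let $N\subseteq J\cap C$ be a homogeneous, Cohen--Macaulay, $G_0$ ideal of height $c$. A graded isomorphism $\chi\colon(C/N)(-1)\to J/N$ is an \textbf{elementary G-biliaison} (of shift $1$). We say that $\chi$ is \textbf{multiplication by $v/w$} if $w\chi(f)=vf$ in $R/N$ for all $f\in C/N$.
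\end{defn}

Such a biliaison links $J$ to $C$ in two steps \cite[Theorem 3.5]{Har07}. We clear denominators in the definition because they may be zerodivisors (see Example \ref{ex}).

\begin{remark}
In \cite{FKRS} the ideals in a biliaison are also required to be saturated. For a proper unmixed ideal this only excludes the artinian case. Under that convention one must take $\dim R/I>0$ in Theorem \ref{thm:main}, and the proof is unchanged.
\end{remark}

\section{Geometric polarization and biliaison}

\subsection{The polarization as a linear deformation}

\begin{notation}\label{not}
Let $\G=\{g_1,\dots,g_k,h_1,\dots,h_\ell\}$ be a Gr\"obner basis of an ideal $I$ for a $y$-compatible term order $<$. Here $h_j\in R_0$, and $g_i=yd_i+r_i$ with $0\ne d_i\in R$ and $r_i\in R_0$. Set
\[
N=(h_1,\dots,h_\ell),\qquad D=(d_1,\dots,d_k)+N .
\]
Let $y'$ be a new variable, and set
\[
T=R_0[y'],\qquad R'=T[y],\qquad u=y-y'.
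\]
Write $f\mapsto f'$ for the isomorphism $R\to T$ that renames $y$ as $y'$. Let $N'$ and $D'$ be the ideals of $R'$ generated by the images of $N$ and $D$.

The \textbf{geometric polarization} $\P_y(\G)$ consists of the polynomials $\P_y(g_i)=yd_i'+r_i$ and $\P_y(h_j)=h_j$. Let $\tI\subseteq R'$ be the ideal that it generates. The map $\depol\colon R'\to R$ sets $y'=y$; it has kernel $(u)$ and takes $\tI$ onto $I$. For $b\in R^k$, put $b\cdot g=\sum b_ig_i$, and define $b\cdot d$ and $b\cdot r$ likewise.
\end{notation}

The division algorithm shows that
\begin{equation}\label{eq:division}
\text{each $f\in I$ satisfies $f\equiv b\cdot g\bmod N$ for some $b$ with all $\deg_y(b_ig_i)\le\deg_yf$.}
\end{equation}
In particular, $N=(I\cap R_0)R$. Theorem \ref{thm:main} uses the term order only through \eqref{eq:division}. That property holds as soon as $\init_<g$ is a term of $\init_yg$ for each $g\in\G$, so the variant stated in \cite{KRS25} is covered as well.

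The identity behind our proof is $\P_y(g_i)=g_i'+ud_i'$. It gives
\begin{equation}\label{eq:key}
(b\cdot g)'+u\,(b\cdot d)'\in\tI\qquad\text{for all }b\in R^k.
\end{equation}

\begin{proposition}\label{prop:iso}
Suppose that $u$ is a nonzerodivisor on $R'/\tI$.
\begin{enumerate}
\item If $f\in R$ and $f'\in\tI$, then $f\in N$.
\item There are module isomorphisms
\[
\psi\colon D/N\to I/N,\quad d_i\mapsto g_i,\qquad\text{and}\qquad
\tpsi\colon D'/N'\to\tI/N',\quad d_i'\mapsto\P_y(g_i).
\]
\item $\tI$ has a geometric vertex decomposition at $y$, with link $D'$ and deletion $N'$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:key} and the hypothesis on $u$,
\begin{equation}\label{eq:iff}
(b\cdot g)'\in\tI\iff(b\cdot d)'\in\tI .
\end{equation}

(1) Induct on $\deg_yf$, the case $f=0$ being trivial. Depolarizing shows that $f\in I$. Choose $b$ as in \eqref{eq:division}, so that
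\[
f\equiv b\cdot g=y\,(b\cdot d)+b\cdot r\pmod N,
\]
and both $b\cdot d$ and $b\cdot r$ have smaller $y$-degree than $f$. By \eqref{eq:iff} we have $(b\cdot d)'\in\tI$, so $b\cdot d\in N$ by induction. Then $(b\cdot r)'\in\tI$, so $b\cdot r\in N$ by induction. Hence $f\in N$.

(2) By (1), the equivalence \eqref{eq:iff} says that $b\cdot g\in N$ if and only if $b\cdot d\in N$. So $\psi$ is well defined and bijective.

Use $f\mapsto f'$ to identify $R'/N'$ with $(R/N)[u]$, and $D'/N'$ with $(D/N)[u]$. Extend $\psi$ coefficientwise, and set $\tpsi=u+\psi$. This map takes $d_i'$ to $g_i'+ud_i'=\P_y(g_i)$, so its image is $\tI/N'$. It raises the degree in $u$ by one and preserves leading coefficients, so it is injective.

(3) Over $T$, degrees and leading coefficients in $u$ agree with those in $y=u+y'$. By the description of $\tpsi$, every nonzero element of $\tI/N'$ therefore has positive $y$-degree and leading coefficient in $D'/N'$. Since $\init_y\P_y(g_i)=yd_i'$, it follows that $\init_y\tI=yD'+N'$. The ideals $N'\subseteq D'$ are extended from $T$. So this ideal equals $D'\cap(N'+(y))$, and its saturation by $y$ is $D'$. The deletion is $N'$ by (1).
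\end{proof}

The hypothesis on $u$ has a Gr\"obner-theoretic meaning \cite[Theorem 5.7]{FKRS}. We prove this by the standard comparison with an associated graded ring, which does not require $I$ to be homogeneous. Let $\prec$ be the term order on $R'$ that first compares depolarizations under $<$, and breaks ties by $y$-degree.

\begin{theorem}\label{thm:GB}
The following are equivalent:
\begin{enumerate}
\item $\P_y(\G)$ is a $\prec$-Gr\"obner basis;
\item $u$ is a nonzerodivisor on $R'/\tI$;
\item for all $b\in R^k$, $b\cdot d\in N$ if and only if $b\cdot g\in N$.
\end{enumerate}
When these hold and $\G$ is reduced, $\P_y(\G)$ is reduced.
\end{theorem}

\begin{proof}
Give each monomial $\mu$ of $R'$ the weight $\depol(\mu)$, and order weights by $<$. For $F\neq0$, let $F^*$ be its component of greatest weight, and call this weight the weight of $F$. Then $u^*=u$, and $\init_\prec F$ is a term of $F^*$. For $g\in\G$ we have $\P_y(g)^*=\init_\prec\P_y(g)$. Let $L$ be the ideal generated by these terms.

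(2)$\Rightarrow$(1). We show that $F^*\in L$ for $0\ne F\in\tI$, by induction on the weight of $F$. Take a standard expression $\depol(F)=\sum_{g\in\G}a_gg$. Then
\[
F=\sum a_g\P_y(g)+uF_1
\]
for some $F_1$, and no summand has greater weight than $F$. By (2), $F_1\in\tI$, so $F_1=0$ or, by induction, $F_1^*\in L$. Taking components of top weight gives $F^*\in L$.

(1)$\Rightarrow$(2). Standard expressions show that $F^*\in L$ for all $0\ne F\in\tI$. If (2) fails, there is $F\neq0$ with no term in $L$ and $uF\in\tI$. Then $uF^*\in L$, so $\mu=\init_\prec F$ satisfies $y\mu\in L$. The generators of $L$ are at most linear in $y$, so $y\nmid\mu$, which forces $F^*=\mu$. Then $y'\mu\in L$. A generator dividing $y'\mu$ is free of $y$, hence of $y'$, so it divides $\mu$. This is a contradiction.

(2)$\Leftrightarrow$(3). We proved the forward direction above. Given (3), the isomorphism $\psi$ exists, and $\tI/N'$ is the image of $u+\psi$ on $(D/N)[u]$. Suppose $uF=(u+\psi)(E)$ in $(R/N)[u]$. Then $\psi$ kills the constant term of $E$, so $u$ divides $E$. Cancelling $u$ gives $F\in\tI/N'$.

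The last assertion holds because depolarization preserves divisibility of terms.
\end{proof}

\subsection{Transferring the biliaison}

One more observation is needed: for divisors on a Cohen--Macaulay scheme, unmixedness is a property of the ideal as a module.

\begin{lemma}\label{lem:unmixed}
Let $J_1,J_2$ be proper homogeneous ideals of a polynomial ring $R$. Suppose that both contain a homogeneous Cohen--Macaulay ideal $N$ of height $c$, and that $J_1/N\cong J_2/N$ as modules. If $J_1$ is unmixed of height $c+1$, then so is $J_2$.
\end{lemma}

\begin{proof}
The ideal $J_1/N$ contains a nonzerodivisor of $R/N$, so it has zero annihilator. Hence so does $J_2/N$, and $J_2$ lies in no minimal prime of $N$. Now let $P\supseteq N$ be a prime of height at least $c+2$. Then $(R/N)_P$ has depth at least $2$, and so
\[
\Hom_{R_P}\big(\kappa(P),(R/J_i)_P\big)\cong\Ext^1_{R_P}\big(\kappa(P),(J_i/N)_P\big).
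\]
The left side vanishes for $i=1$, and the right side does not depend on $i$. So $P$ is not associated to $J_2$.
\end{proof}

As is tacit in \cite{FKRS}, a Gr\"obner basis of a homogeneous ideal is taken below to consist of forms.

\begin{theorem}\label{thm:main}
In Notation \ref{not}, let $I$ be homogeneous, proper, and unmixed, and let $y-y'$ be a nonzerodivisor on $R'/\tI$. The following are equivalent:
\begin{enumerate}
\item there is an elementary G-biliaison $(D/N)(-1)\to I/N$ that is multiplication by $g_i/d_i$ for every $i$;
\item there is an elementary G-biliaison $(D'/N')(-1)\to\tI/N'$ that is multiplication by $v/w$, where $v\in\tI$ and $w\in D'$ are nonzerodivisors on $R'/N'$ with $\init_yv=yw$;
\item $\tI$ is unmixed and has a nondegenerate geometric vertex decomposition at $y$, whose link is unmixed and whose deletion is Cohen--Macaulay and $G_0$;
\item $N$ is Cohen--Macaulay and $G_0$, $D\ne R$, and $\sqrt D\neq\sqrt N$.
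\end{enumerate}
When these hold, the fractions $g_i/d_i$ all agree modulo $N$. They also agree with $\depol(v)/\depol(w)$ for any $v,w$ as in \textup{(2)}.
\end{theorem}

\begin{proof}
The ideals $N'$ and $D'$ arise from $N$ and $D$ by renaming one variable and adjoining another. This does not affect heights, equality of radicals, unmixedness, or the Cohen--Macaulay and $G_0$ properties. So (1) and (2) each imply (4) by definition, and (3) implies (4) by Proposition \ref{prop:iso}(3).

Assume (4), and set $c=\hgt N$. The inclusion $R_0/(I\cap R_0)\subseteq R/I$ gives $\dim R/I\ge\dim R/N-1$, so $\hgt I$ is $c$ or $c+1$. Suppose it is $c$. As $I$ is unmixed, its minimal primes are then minimal primes of $N$, and so are extended from $R_0$. Hence
\[
\sqrt I=(\sqrt I\cap R_0)R=\sqrt N .
\]
This extended ideal contains the coefficients of each $g_i$ as a polynomial in $y$. So it contains $D$, contrary to (4). Thus $\hgt I=c+1$.

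By Lemma \ref{lem:unmixed} applied to $\psi$, the ideal $D$ is unmixed of height $c+1$, and hence so is $D'$. By the same lemma applied to $\tpsi$, so is $\tI$. With Proposition \ref{prop:iso}, this proves (3) and shows that $\psi$ and $\tpsi$ are elementary G-biliaisons.

It remains to write these maps as fractions. Linearity gives $d_i\psi(f)=\psi(d_if)=g_if$. This proves (1), and taking $f=d_j$ shows that the fractions $g_i/d_i$ agree. By prime avoidance, some form $b\cdot d$ is a nonzerodivisor modulo $N$. Put
\[
w=(b\cdot d)',\qquad v=\sum b_i'\P_y(g_i)=yw+(b\cdot r)'.
\]
Then $v$ is a nonzerodivisor modulo $N'$, because its leading coefficient $w$ is. Also $w\tpsi(f)=\tpsi(w)f=vf$. This proves (2).

Finally, let $\chi$ be any biliaison as in (2), given by $v/w$. Since $yw=\init_yv$, we have $w=\alpha y^m$, where $\alpha\in T$ is a nonzerodivisor modulo $N'$. In particular $\depol(w)$ is a nonzerodivisor modulo $N$. Comparing the coefficients of $y^j$ for $j>m$ in $w\chi(d_i')=vd_i'$ shows that $\chi(d_i')-yd_i'$ is free of $y$. So $\chi(d_i')-\P_y(g_i)$ is represented by an element of $\tI\cap T$, and it vanishes by Proposition \ref{prop:iso}(1). Thus $w\P_y(g_i)\equiv vd_i'\bmod N'$. Depolarizing gives $\depol(w)g_i\equiv\depol(v)d_i\bmod N$.
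\end{proof}

Conditions (1)--(3) are those of \cite[Theorem 5.16]{FKRS}. Condition (4) shows that the two unmixedness requirements in (3) may be dropped.

\begin{example}\label{ex}
Up to renaming, the following ideal appears in \cite[Section 5]{FKRS}. Take
\[
g_1=y^2-xz,\qquad g_2=xy,\qquad h_1=x^2,
\]
so that $(d_1,d_2)=(y,x)$ and $N=(x^2)$. Modulo $N$, the relations on $(d_1,d_2)$ and those on $(g_1,g_2)$ are both generated by $(x,-y)$ and $(0,x)$. So $y-y'$ is a nonzerodivisor by Theorem \ref{thm:GB}. Condition (4) holds, and $\psi$ is a biliaison from $(x,y)$ to $I$. Note that $d_2$ is a zerodivisor modulo $N$, and that $\psi$ is not multiplication by $y$ even though $g_2=yd_2$.
\end{example}

\end{document}
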